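\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\FF}{\mathcal F}
\newcommand{\WW}{\mathcal W}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The optimal blow-up factor for credible balls of Empirical Bayesian neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Franssen and Szab\'o showed that a posterior on the last layer of a trained neural network gives credible balls with frequentist coverage, once the radius is multiplied by a factor of order $\log^3n$. We determine the smallest possible factor, for the same prior and every smoothness level. It is an explicit constant $L_*>1$. With a smaller factor, balls around the posterior mean have worst-case coverage tending to zero, however the network is trained. With any larger factor, one explicit ReLU network gives uniform coverage tending to one. A shift of the centre removes the blow-up altogether and keeps the minimax radius. We also find the exact factor needed by a given network, and for Gaussian weights we do so without assuming near orthogonality.
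\end{abstract}

\section{Introduction}

The accuracy of deep ReLU networks in nonparametric regression is by now well understood. Least squares networks attain minimax rates up to logarithmic factors \cite{SH,Suz}, and for H\"older classes these factors were recently removed \cite{Nag}. Less is known about the uncertainty statements that accompany such estimators.

Bayesian credible sets are natural candidates, but in infinite-dimensional models they need not be confidence sets \cite{Cox,Fre}. Positive results often require the radius to be multiplied by a large constant or a power of $\log n$, see \cite{SVZ,RS}. A ball can only be drawn once this factor is known, so its value matters as much as its order.

Franssen and Szab\'o \cite{FS} proposed the Empirical Bayes Deep Neural Network (EBDNN). A network is trained on one part of the data, its output weights are given a prior, and the posterior is computed from the other part. Their main result, Theorem~2.10, gives uniform coverage over a Sobolev ball with the blow-up factor $L\log^3n$, for an unspecified constant $L$. Their simulations led them to suggest that a logarithmic factor is necessary, and that their near orthogonality assumption can be relaxed. The closest later work is by Ohn \cite{Ohn}, on fully Bayesian networks. After adding a correction to the radius or a Gaussian perturbation to the prior, he obtains adaptive balls that are honest with a fixed blow-up factor, over functions satisfying a condition called complexity polish. The best value of the factor is not identified there.

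In this work we leave the EBDNN prior and posterior unchanged, work over the whole Sobolev ball, and find the factor exactly. For a given network it equals $(1+mb_n^2/(\sigma^2k))^{1/2}$, where $k$ is the width of the last hidden layer, $m$ is the size of the second sample, and $b_n$ is the distance of the truth from the span of that layer. Minimising over networks leads to a new approximation problem: how close to a Sobolev function can one place a $k$-dimensional space that is learned from noisy data? We solve it with the sharp constant. This gives the optimal factor $L_*$, and a sharp condition under which a recentred ball needs no blow-up.

Our solution of the approximation problem interpolates between Pinsker's theorem \cite{Pin} and the formula for randomised linear approximation in Hilbert spaces \cite{Mat,Nov}. The lower bound adapts Pinsker's Gaussian prior, and the upper bound borrows the blocks of Efromovich and Pinsker \cite{EP}. Our analysis of the posterior is related to Bernstein--von Mises theorems in growing dimension \cite{Bon}, but needs only continuity of the prior density. Frequentist confidence balls based on risk estimation were constructed in \cite{CL,RV}.

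Section \ref{sec:main} contains the assumptions and the results. Section \ref{sec:num} evaluates the optimal factor in an example, and Section \ref{sec:disc} says what remains open. The theorems are proved in Appendix \ref{app:main}. They rest on the approximation results of Appendix \ref{app:width} and the general results on the posterior in Appendix \ref{app:general}.

\section{Main results}\label{sec:main}

We observe
\[
Y_i=f_0(X_i)+Z_i,\qquad X_i\overset{iid}\sim U([0,1]^d),\quad Z_i\overset{iid}\sim N(0,\sigma^2),\quad i=1,\dots,n,
\]
with noise independent of the design and $\sigma$ known. We write $\|\cdot\|_2$ for the norm of $L_2([0,1]^d)$, $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. For $\beta>0$ put
\[
s=\beta/d,\qquad k_n=n^{1/(2s+1)},\qquad \eps_n=n^{-s/(2s+1)}.
\]

A sharp constant requires a specific Sobolev norm. Let $(e_j)$ be an orthonormal basis with $e_1=1$, such that $\sum_{j\le J}e_j(x)^2\le CJ$ for all $J$ and $x$, and $e_j$ has Lipschitz constant at most $Cj^C$. Trigonometric, cosine and smooth wavelet bases are examples. Given $0<a_1\le a_2\le\cdots$ with $a_j\asymp j^s$, let
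\[
\FF=\Big\{f=\sum_j\theta_je_j:\ \sum_ja_j^2\theta_j^2\le M^2,\ \|f\|_\infty\le M\Big\}.
\]
The minimax rate over $\FF$ is $\eps_n$. The symbols $o_P$ and $O_P$, and the phrase ``with high probability'' (probability tending to one), are understood uniformly over $f_0\in\FF$. Objects that exist with high probability are defined arbitrarily on the remaining event.

\subsection{The EBDNN procedure}

Split the data into $\DD_{n,1}$ and $\DD_{n,2}$, of sizes $n-m$ and $m$. From $\DD_{n,1}$, and possibly independent randomisation, we compute a network $\hat f_n=\hat w^T\hat\phi$. Here $\hat\phi=(\hat\phi_1,\dots,\hat\phi_k)^T$ are the DNN basis functions, that is, the outputs of the last hidden layer, to which Gram--Schmidt may be applied as suggested in \cite{FS}. Let $V$ be their span and $\Sigma=\int\hat\phi\hat\phi^T$ their Gram matrix. The prior $\hat\Pi$ is the law of
\[
f_w=w^T\hat\phi,\qquad w_1,\dots,w_k\overset{iid}\sim g.
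\]
The posterior is $\hat\Pi(\cdot\mid\DD_{n,2})$, and $\bar f$ is its mean. Fix $\alpha\in(0,1)$. For a centre $c\in V$, let $r_\alpha(c)$ be the posterior $(1-\alpha)$-quantile of $\|f-c\|_2$, and let
\[
C_\alpha(c,L)=\{f:\|f-c\|_2\le Lr_\alpha(c)\}.
\]
Thus $C_\alpha(c,1)$ is an ordinary credible ball. Let $f^*$ be the $L_2$-projection of $f_0$ on $V$, and put
\[
b_n=\|f_0-f^*\|_2,\qquad \nu=\sigma^2/m,\qquad \nu_1=\sigma^2/(n-m),\qquad v_n=k\nu .
\]

\subsection{Assumptions on the prior}

\begin{assumption}\label{ass:net}
The width $k$ tends to infinity. There are $c_1>0$ and $\eta_n\to0$ such that, with high probability,
\[
\Sigma\ge c_1I,\qquad \sup_x|\hat\phi(x)|^2\le\eta_n\,m/\log m.
\]
\end{assumption}

\begin{assumption}\label{ass:g}
The density $g$ is continuous and positive.
\end{assumption}

Assumption \ref{ass:g} is that of \cite{FS}. Assumption \ref{ass:net} is weaker than their Assumption~2.4, which gives $k=k_n$, $c_1I\le\Sigma\le c_2I$ and $|\hat\phi|^2\le C^2k$. We put no condition on the depth, the sparsity or the training loss.

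\begin{remark}
One cannot replace $\eta_n$ by a constant. Let $k\asymp k_n$ and $m\asymp n$, and take the normalised indicators of $k$ disjoint sets of measure $(\log k)/(2m)$. The expected number of sets without a design point is of order $\sqrt k$, and these events are negatively correlated. So with high probability some weight keeps its prior distribution, and $r_\alpha(c)$ stays bounded away from zero.
\end{remark}

\subsection{Uncertainty quantification with a given network}

Besides the posterior mean we consider the centres
\[
c_\lambda=(1-\lambda)\bar f+\lambda\hat f_n,\qquad\lambda\ge0.
\]
In particular, $c_1$ in this notation is the trained network itself; we write it as $\hat f_n$ to avoid confusion with the constant in Assumption \ref{ass:net}.

\begin{thm}\label{thm:given}
Under Assumptions \ref{ass:net} and \ref{ass:g} the following hold.
\begin{enumerate}
\item[(i)] For every data-dependent centre $c\in V$,
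\[
r_\alpha(c)^2=(1+o_P(1))\big(v_n+\|c-\bar f\|_2^2\big).
\]
\item[(ii)] The smallest factor for which the ball around $\bar f$ contains $f_0$ is
\[
\frac{\|\bar f-f_0\|_2}{r_\alpha(\bar f)}=(1+o_P(1))\Lambda_n,\qquad\Lambda_n=\Big(1+\frac{b_n^2}{v_n}\Big)^{1/2}.
\]
\item[(iii)] For fixed $\lambda\ge0$, with $\Xi_n=v_n+\|\hat f_n-f_0\|_2^2$, we have $r_\alpha(c_\lambda)^2=O_P(\Xi_n)$ and
\[
r_\alpha(c_\lambda)^2-\|c_\lambda-f_0\|_2^2=2\lambda v_n-b_n^2+o_P(\Xi_n).
\]
\end{enumerate}
\end{thm}

Suppose that $k\asymp k_n$, $m\asymp n$ and $\|\hat f_n-f_0\|_2=O_P(\rho_n)$. By (i), any centre with $\|c-f^*\|_2=O_P(\eps_n)$ needs a factor $O_P(1+\rho_n/\eps_n)$. The proof in \cite{FS} uses a bound of this type with $\rho_n=\eps_n\log^3n$, so we recover their coverage statement. Squared risk bounds of order $\eps_n^2\log^3n$, as in \cite{SH,Suz}, give $\log^{3/2}n$. A risk bound without logarithms gives a constant.

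\subsection{The optimal blow-up factor}

In this subsection
\begin{equation}\label{eq:regime}
k/k_n\to\kappa\in(0,\infty),\qquad m/n\to\gamma\in(0,1).
\end{equation}
The choice in \cite{FS} is $\kappa=1$, $\gamma=1/2$. Let $\tau$ be the unique solution of $\sum_j(1-a_j^2/\tau^2)_+=k$. Put $p_j=\min(1,a_j^2/\tau^2)$ and $\bar a_j=\max(a_j,\tau)$, and define
\begin{equation}\label{eq:W}
\WW_n=\min_{\mu>0}\Big\{\mu^2M^2+\nu_1\sum_jp_j(1-\mu\bar a_j)_+^2\Big\},\qquad
L_n^*=\Big(1+\frac{\WW_n}{v_n}\Big)^{1/2}.
\end{equation}
We shall see that $\WW_n$ is the smallest worst-case value of $b_n^2$ that a network can achieve. It is achieved by the following one.

\begin{definition}[Block network]\label{def:block}
Let $R=\lceil\log n\rceil$, $B=\lfloor k/R\rfloor$ and $J=R^2B$. Cut $\{1,\dots,J\}$ into $R^2$ consecutive blocks of length $B$.
\begin{enumerate}
\item Fit $e_1,\dots,e_J$ to $\DD_{n,1}$ by least squares. Let $z_i\in\mathbb R^B$ be the coefficients in block $i$, and $\hat h_i$ the corresponding function.
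\item From the $R-1$ blocks with the largest $|z_i|$, keep all the functions $e_j$. From every other block keep only $\hat h_i$. Add $e_1$, and then further $e_j$ with $j\le J$, until the span $V^\circ$ has dimension $k$. The output is $\hat h_1+\dots+\hat h_R$.
\item Replace each $e_j$, $j\ge2$, by a ReLU network within $n^{-2}$ of it in supremum norm, and orthonormalise the resulting basis.
\end{enumerate}
\end{definition}

Step 2 is possible for large $n$, since $(R-1)B+R^2+1\le k$. Given $k$, the construction does not use $\beta$, $M$, $\sigma$ or $(a_j)$. For trigonometric bases the network has depth $O(\log^2n)$ and $O(k\log^3n)$ nonzero weights, see Appendix \ref{app:width}.

\begin{thm}\label{thm:optimal}
Let $\beta,M>0$, and assume \eqref{eq:regime} and Assumption \ref{ass:g}. Then $L_n^*$ is bounded away from $1$ and $\infty$, and the following hold for every $\delta\in(0,1)$.
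\begin{enumerate}
\item[(i)] For every network satisfying Assumption \ref{ass:net}, however it is trained,
\[
\lim_n\inf_{f_0\in\FF}\PP_{f_0}\big(f_0\in C_\alpha(\bar f,(1-\delta)L_n^*)\big)=0.
\]
\item[(ii)] The block network satisfies Assumption \ref{ass:net}. Its posterior contracts at rate $\eps_n$, its radius satisfies $r_\alpha(\bar f)^2/\eps_n^2=\sigma^2\kappa/\gamma+o_P(1)$, and
\[
\lim_n\inf_{f_0\in\FF}\PP_{f_0}\big(f_0\in C_\alpha(\bar f,(1+\delta)L_n^*)\big)=1.
\]
\item[(iii)] Let $\lambda_n^*=((L_n^*)^2-1)/2$. If $\lambda>\limsup\lambda_n^*$, the block network needs no blow-up:
\[
\lim_n\inf_{f_0\in\FF}\PP_{f_0}\big(f_0\in C_\alpha(c_\lambda,1)\big)=1,\qquad r_\alpha(c_\lambda)=O_P(\eps_n).
\]
If $0\le\lambda<\liminf\lambda_n^*$, this limit is $0$ for every network that satisfies Assumption \ref{ass:net} and $\|\hat f_n-f_0\|_2=O_P(\eps_n)$.
\end{enumerate}
If $a_j\sim Aj^s$, then $L_n^*\to L_*$, where
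\begin{multline}\label{eq:limit}
L_*^2=1+\min_{0<x\le1}\bigg\{\frac{\gamma M^2}{\sigma^2A^2\kappa^{2s+1}}\Big(\frac{2s}{2s+1}\Big)^{2s}x^2\\
+\frac{\gamma}{2s(1-\gamma)}\Big[(1-x)^2+(2s+1)\int_1^\infty(1-xy^s)_+^2\,dy\Big]\bigg\}.
\end{multline}
\end{thm}

The optimal factor depends neither on $\alpha$ nor on $g$. By (iii), the ordinary credible ball around the trained network is honest when $L_*<\sqrt3$. The reason is that the noise in $\bar f$ and the spread of the posterior both add to the distance between a posterior draw and $\hat f_n$, while neither adds to the error of $\hat f_n$.

\begin{remark}
The squared radius after the optimal blow-up is asymptotically $v_n+\WW_n$. Since $p_j\le1$ and $\bar a_j\ge a_j$, the quantity $\WW_n$ is at most Pinsker's bound $\min_\mu\{\mu^2M^2+\nu_1\sum_j(1-\mu a_j)_+^2\}$ for a sample of size $n-m$. Taking $\gamma$ and $\kappa/\gamma$ small therefore gives honest balls whose squared radius is at most $1+\delta$ times Pinsker's bound for the full sample.
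\end{remark}

\subsection{Networks without near orthogonality}

Trained networks may have collinear or vanishing units. For standard normal weights, as used in the simulations of \cite{FS}, the Gram matrix can be arbitrary if $k$ is replaced by an effective dimension. Put
\[
T=\Sigma(\Sigma+\nu I)^{-1},\qquad d_1=\tr T,\qquad d_2=\tr T^2,
\]
and let $f_\nu$ be the function $f_w$ that minimises $\|f_w-f_0\|_2^2+\nu|w|^2$.

\begin{thm}\label{thm:gauss}
Let $g$ be standard normal and $k\le m$. Suppose that $1/d_1=o_P(1)$, and that for some $\eta_n\to0$, with high probability,
\[
\sup_x\hat\phi(x)^T(\Sigma+\nu I)^{-1}\hat\phi(x)\le\eta_n\,m/\log m .
\]
Then $r_\alpha(\bar f)^2=(1+o_P(1))\nu d_1$ and
\[
\frac{\|\bar f-f_0\|_2^2}{r_\alpha(\bar f)^2}=(1+o_P(1))\frac{\|f_\nu-f_0\|_2^2}{\nu d_1}+\frac{d_2}{d_1}+o_P(1).
\]
\end{thm}

We have $d_2\le d_1$ and $\|f_\nu-f_0\|_2^2\le\|\hat f_n-f_0\|_2^2+\nu|\hat w|^2$. Suppose that the output weights are bounded, as in \cite{FS}, and that a fixed fraction of the eigenvalues of $\Sigma$ exceed $\sigma^2/m$. Then $d_1\asymp k$, and the factor is again $O_P(1+\|\hat f_n-f_0\|_2/\sqrt{v_n})$.

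\section{Numerical values}\label{sec:num}

Take $\beta=d$ and $\gamma=1/2$, and put $\varrho=M^2/(\sigma^2A^2\kappa^3)$. Then \eqref{eq:limit} becomes
\[
L_*^2=1+\min_{0<x\le1}\Big\{\frac29\varrho x^2+\frac{(1-x)^2}{2x}\Big\},
\]
and the minimiser solves $8\varrho x^3=9(1-x^2)$. The fixed trigonometric basis $e_1,\dots,e_k$ has worst-case bias $M/a_{k+1}$, and so needs the factor $(1+\varrho/2)^{1/2}$.

\begin{center}
\begin{tabular}{lcccc}
$\varrho$ & $7/6$ & $27/4$ & $135/2$ & $4455/4$\\\hline
minimiser $x$ & $3/4$ & $1/2$ & $1/4$ & $1/10$\\
optimal factor $L_*$ & 1.09 & 1.27 & 1.75 & 2.74\\
factor for the fixed basis & 1.26 & 2.09 & 5.89 & 23.62\\
threshold $\lim\lambda_n^*$ & 0.09 & 0.31 & 1.03 & 3.26
\end{tabular}
\end{center}

These are asymptotic values, not simulation results. They show that learning the basis lowers the factor substantially. For comparison, $\log^3n$ is about $330$ at $n=1000$.

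\section{Discussion}\label{sec:disc}

The EBDNN method does not need a logarithmic blow-up. With a well-conditioned last layer and the posterior mean as centre, it does need a constant one, and the best constant is \eqref{eq:limit}. A shifted centre needs none.

Three things are not proved here. First, the block network is an explicit construction, not a minimiser of the training loss, and it is somewhat larger than the networks of \cite{FS}. Whether the least squares network in their sparse class has $b_n=O_P(\eps_n)$, and hence a bounded factor, remains open. Second, above the thresholds the coverage tends to one, not to $1-\alpha$, and we do not treat the critical case. Third, as in \cite{FS}, the width and the factor depend on the class $\FF$, so the balls are not adaptive.

\appendix

\section{Proof of the main results}\label{app:main}

The bounds of Appendix \ref{app:general} are uniform over non-random bases satisfying the stated conditions. We apply them conditionally on the first stage, and they then hold unconditionally. A remainder $o_P(\cdot)$ in an identity between functions or vectors refers to its norm.

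\subsection{Proof of Theorem \ref{thm:given}}

Let $\tilde f$ be the least squares fit in $V$ to $\DD_{n,2}$. For $c\in V$,
\[
\|f-c\|_2^2=\|f-\tilde f\|_2^2+\|c-\tilde f\|_2^2-2\langle f-\tilde f,c-\tilde f\rangle .
\]
By Lemma \ref{lem:shell}, the posterior expectation of $\big|\|f-c\|_2^2-v_n-\|c-\tilde f\|_2^2\big|$ is $o_P(v_n+\|c-\tilde f\|_2^2)$. The same lemma gives $\bar f-\tilde f=o_P(\sqrt{v_n})$. Markov's inequality under the posterior now gives (i).

Combining $\bar f-\tilde f=o_P(\sqrt{v_n})$ with \eqref{eq:ls} below, we get
\begin{equation}\label{eq:mean}
\bar f-f^*=\xi+o_P(\sqrt{v_n}+b_n),
\end{equation}
where $\xi\in V$ has orthonormal coordinates with law $N(0,\nu I_k)$ given the first stage. In particular $\|\xi\|_2^2=(1+o_P(1))v_n$. Since $f_0-f^*\perp V$, it follows that $\|\bar f-f_0\|_2^2=(1+o_P(1))(v_n+b_n^2)$. With (i) this gives (ii).

For (iii), let $D=\hat f_n-f^*$, so that $\Xi_n=v_n+b_n^2+\|D\|_2^2$. As $D$ is determined by the first stage, $\langle\xi,D\rangle=O_P(\sqrt\nu\|D\|_2)=o_P(\Xi_n)$. Up to $o_P(\sqrt{\Xi_n})$, \eqref{eq:mean} gives $c_\lambda-\bar f=\lambda(D-\xi)$ and $c_\lambda-f^*=\lambda D+(1-\lambda)\xi$. Hence
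\begin{align*}
r_\alpha(c_\lambda)^2&=v_n+\lambda^2\|D\|_2^2+\lambda^2v_n+o_P(\Xi_n),\\
\|c_\lambda-f_0\|_2^2&=b_n^2+\lambda^2\|D\|_2^2+(1-\lambda)^2v_n+o_P(\Xi_n).
\end{align*}
Subtracting proves (iii). \qed

\subsection{Proof of Theorem \ref{thm:optimal}}

We have $v_n\sim\sigma^2\kappa\eps_n^2/\gamma$, and $\WW_n\asymp\eps_n^2$ by Lemma \ref{lem:W}. So $L_n^*$ is bounded away from $1$ and $\infty$.

Given any network, Proposition \ref{prop:lower} provides $f_{0,n}\in\FF$ under which $b_n^2\ge(1-\delta)\WW_n$ with probability tending to one. On this event $\Lambda_n\ge\sqrt{1-\delta}\,L_n^*$. Since $\sqrt{1-\delta}>1-\delta$, Theorem \ref{thm:given}(ii) gives (i).

By Proposition \ref{prop:upper}, the block network satisfies Assumption \ref{ass:net} and $\Lambda_n\le L_n^*+o(1)$ with high probability. Theorem \ref{thm:given} gives the coverage and the radius in (ii). Contraction follows from Lemma \ref{lem:shell}, because $\|\tilde f-f_0\|_2=O_P(\eps_n)$ by \eqref{eq:ls}.

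In both cases of (iii), $\Xi_n=O_P(\eps_n^2)$. So Theorem \ref{thm:given}(iii) gives
\[
r_\alpha(c_\lambda)^2-\|c_\lambda-f_0\|_2^2=2(\lambda-\lambda_n^*)v_n+(\WW_n-b_n^2)+o_P(\eps_n^2).
\]
In the first case this is positive with high probability, by Proposition \ref{prop:upper}. In the second it is negative with probability tending to one under the $f_{0,n}$ of Proposition \ref{prop:lower}, applied with a small enough $\delta$.

Finally, let $a_j\sim Aj^s$ and $j_0=(\tau/A)^{1/s}$. By Riemann sums, the equation for $\tau$ gives $k\sim j_0\int_0^1(1-y^{2s})\,dy=2sj_0/(2s+1)$. With $x=\mu\tau$,
\[
\frac1{j_0}\sum_jp_j(1-\mu\bar a_j)_+^2\to\frac{(1-x)^2}{2s+1}+\int_1^\infty(1-xy^s)_+^2\,dy,
\]
uniformly for $x$ in compact subsets of $(0,1]$. By Lemma \ref{lem:W} the minimisers stay in such a subset. Dividing $\WW_n$ by $v_n$ and using $k^{2s+1}\sim\kappa^{2s+1}n$ gives \eqref{eq:limit}. \qed

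\subsection{Proof of Theorem \ref{thm:gauss}}

Apply Lemma \ref{lem:ridge} with $\rho=\nu$, so that $h=f_0-f_\nu$. In the coordinates $f=y^T\psi$, the posterior of $y$ is $N(\hat u,\nu G^{-1})$, and $\|f\|_2^2=y^TTy\le|y|^2$. Under the posterior, $\|f-\bar f\|_2^2$ therefore has mean $\nu\tr(TG^{-1})=(1+o_P(1))\nu d_1$ and variance $O_P(\nu^2d_1)$. As $d_1\to\infty$, this gives the radius.

Since $\EE|\zeta|^2=\nu d_1$, the lemma also gives
\[
\bar f-f_0=\zeta^T\psi-h+o_P\big(\sqrt{\nu d_1}+\|h\|_2\big).
\]
Given the design, $\|\zeta^T\psi\|_2^2=\zeta^TT\zeta$ has mean $\nu\tr(T\hat T)=\nu d_2+o_P(\nu d_1)$ and variance $O_P(\nu^2d_1)$. Since $|\int\psi h|\le\|h\|_2$, the cross term $\langle\zeta^T\psi,h\rangle$ is $O_P(\sqrt\nu\|h\|_2)$. Hence
\[
\|\bar f-f_0\|_2^2=\|h\|_2^2+\nu d_2+o_P(\|h\|_2^2+\nu d_1),
\]
which proves the theorem. \qed

\section{Approximation by learned subspaces}\label{app:width}

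Throughout this section \eqref{eq:regime} holds, so that $k\nu_1\asymp k^{-2s}\asymp\eps_n^2$. Let $\mu$ be the minimiser in \eqref{eq:W} and put $\ell_j=(1-\mu\bar a_j)_+$. By definition,
\begin{equation}\label{eq:p}
\sum_j(1-p_j)=k,\qquad p_j\bar a_j^2=a_j^2 .
\end{equation}

\begin{lem}\label{lem:W}
We have $\mu\tau<1$, $\mu\asymp1/\tau\asymp\eps_n$ and $\WW_n\asymp\eps_n^2$. The indices with $\ell_j>0$ are $1,\dots,J_0$, where $k\le J_0\lesssim k$. Moreover,
\begin{equation}\label{eq:foc}
\mu M^2=\nu_1\sum_jp_j\bar a_j\ell_j,\qquad\WW_n=\nu_1\sum_jp_j\ell_j .
\end{equation}
\end{lem}

\begin{proof}
The inequalities $\frac34\#\{j:a_j\le\tau/2\}\le k\le\#\{j:a_j<\tau\}$ give $\tau\asymp k^s$. The objective in \eqref{eq:W} is strictly convex and continuously differentiable, tends to infinity at $0$, and has positive derivative on $[1/\tau,\infty)$. So $\mu\tau<1$, and the vanishing of the derivative is the first identity in \eqref{eq:foc}. Substituting it in \eqref{eq:W} gives the second, because $\mu\bar a_j+\ell_j=1$ whenever $\ell_j>0$.

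Evaluating the objective at $1/\tau$ gives $\WW_n\le M^2/\tau^2\lesssim k\nu_1$. If $2\mu\tau\le1$, then $\ell_j\ge1/2$ for at least $c\mu^{-1/s}$ indices. By \eqref{eq:p}, $\WW_n\ge\nu_1(c\mu^{-1/s}-k)/4$, and so $\mu\gtrsim k^{-s}$. If $2\mu\tau>1$, the same bound is immediate. The remaining claims follow from $\WW_n\ge\mu^2M^2$ and $J_0=\#\{j:a_j<1/\mu\}$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $V$ be any subspace of $L_2$ of dimension at most $k$, computed from $\DD_{n,1}$ and independent randomisation. For every $\delta\in(0,1)$,
\[
\lim_n\sup_{f_0\in\FF}\PP_{f_0}\big(\dist(f_0,V)^2\ge(1-\delta)\WW_n\big)=1 .
\]
\end{prop}

\begin{proof}
Put $q=1-\delta/2$ and $\omega_j=\nu_1\ell_j/(1-\ell_j)$. Draw $f_0=\sum_{j\le J_0}\theta_je_j$ with independent $\theta_j\sim N(0,q\omega_j)$. It suffices to show that, under the joint law of $f_0$ and the data, both $f_0\in\FF$ and the stated inequality have probability tending to one.

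\emph{The draw lies in $\FF$.} For $j\le J_0$ we have $1-\ell_j=\mu\bar a_j\ge\mu\tau\gtrsim1$. Hence $\omega_j\lesssim\nu_1$ and $a_j^2\omega_j\le\omega_j/\mu^2\lesssim1/k$. By \eqref{eq:p} and \eqref{eq:foc},
\[
\sum_ja_j^2\omega_j=\frac{\nu_1}{\mu}\sum_jp_j\bar a_j\ell_j=M^2.
\]
So $\sum a_j^2\theta_j^2$ has mean $qM^2$ and variance $O(1/k)$. Each $f_0(x)$ is centred Gaussian with variance $O(k/n)$, and the Lipschitz constant of $f_0$ is at most $|\theta|n^{C'}$. A union bound over a grid of polynomial size gives $\|f_0\|_\infty=O_P(\sqrt{k\log n/n})=o_P(1)$.

\emph{The distance is large.} Let $G$ be the empirical Gram matrix of $e_1,\dots,e_{J_0}$ in $\DD_{n,1}$. By Lemma \ref{lem:ridge}, $G\le I/q$ with probability tending to one. Condition on $\DD_{n,1}$ and the randomisation, on this event. Then $V$ is fixed, and $\theta$ is Gaussian with precision matrix
\[
\operatorname{diag}\Big(\frac1{q\omega_j}\Big)+\frac G{\nu_1}\le\frac1q\operatorname{diag}\Big(\frac1{\omega_j}+\frac1{\nu_1}\Big)=\Gamma^{-1},\qquad\Gamma=q\nu_1\operatorname{diag}(\ell_j).
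\]
Thus $\theta$ has the law of $\xi+\xi'$, with $\xi\sim N(0,\Gamma)$ and $\xi'$ independent.

Let $P_V$ be the projection on $V$ and $S=I-(\langle e_i,P_Ve_j\rangle)_{i,j\le J_0}$. Then $\dist(f_0,V)^2=\theta^TS\theta$, $0\le S\le I$ and $\tr(I-S)\le k$. By Anderson's inequality \cite{And}, shifting a centred Gaussian vector cannot increase the probability of a symmetric convex set. So $\theta^TS\theta$ is stochastically larger than $\xi^TS\xi$.

The largest of the $\ell_j$ is $\ell_1=1-\mu\tau$, and $\ell_j=\ell_1$ whenever $p_j<1$. By \eqref{eq:p}, $k\ell_1=\sum_j(1-p_j)\ell_j$. Therefore
\[
\EE\,\xi^TS\xi=q\nu_1\sum_jS_{jj}\ell_j\ge q\nu_1\Big(\sum_j\ell_j-k\ell_1\Big)=q\nu_1\sum_jp_j\ell_j=q\WW_n .
\]
The variance of $\xi^TS\xi$ is at most $2J_0\nu_1^2=o(\WW_n^2)$. Chebyshev's inequality concludes the proof.
\end{proof}

\begin{prop}\label{prop:upper}
The block network satisfies Assumption \ref{ass:net}. With high probability,
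\[
b_n^2\le\WW_n+o(\eps_n^2),\qquad\|\hat f_n-f_0\|_2\le C\eps_n .
\]
\end{prop}

\begin{proof}
Let $\vartheta_i\in\mathbb R^B$ be the coefficients of $f_0$ in block $i$. Put $y_i=z_i-\vartheta_i$, $N=B\nu_1$ and $\delta=R^{-2}$. Note that $N\asymp\eps_n^2/\log n$, and that $\sum_{j>J}\theta_j^2\le M^2/a_J^2=o(\eps_n^2)$.

\emph{Step 1: the noise in each block.} Apply Lemma \ref{lem:ridge} to $e_1,\dots,e_J$ and $\DD_{n,1}$, with $\rho=0$ and $K=CJ$. Since $J/n$ is polynomially small, $\|G-I\|=o_P(\delta)$. Also, $(y_i)_i$ is the sum of a vector with conditional law $N(0,\nu_1G^{-1})$ and a remainder of squared norm $O_P(J\eps_n^2/n)=o_P(\delta^2N)$.

In each block, the squared norm of the Gaussian part has conditional mean $N(1+o_P(\delta))$ and variance $O(N^2/B)$. Its inner product with $\vartheta_i$ is centred, with variance $O(N|\vartheta_i|^2/B)$. We have $R^2/(\delta^2B)\to0$. So Chebyshev's inequality and a union bound show that, with high probability, for all $i\le R^2$,
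\begin{equation}\label{eq:good}
\big||y_i|^2-N\big|\le\delta N,\qquad|\langle y_i,\vartheta_i\rangle|\le\delta\sqrt N|\vartheta_i| .
\end{equation}
We work on this event.

\emph{Step 2: the error in a block.} Let $x_i=|\vartheta_i|^2/(|\vartheta_i|^2+N)$, so that
\begin{equation}\label{eq:oracle}
Nx_i=\min_{\ell}\big\{(1-\ell)^2|\vartheta_i|^2+\ell^2N\big\},
\end{equation}
with the minimum attained at $\ell=x_i$. Expanding the square, and using \eqref{eq:good} and $(1-x_i)\sqrt N|\vartheta_i|\le N/2$, we get $|\vartheta_i-x_iz_i|^2\le N(x_i+2\delta)$. Let $I$ be the set of blocks that are kept in full. The space $V^\circ$ contains every $\hat h_i$, and hence
\begin{equation}\label{eq:dist}
\dist(f_0,V^\circ)^2\le N\sum_{i\notin I}x_i+2N+o(\eps_n^2).
\end{equation}

\emph{Step 3: the choice of blocks.} By \eqref{eq:good}, $|z_i|^2$ differs from $|\vartheta_i|^2+N$ by a relative error of at most $2\delta$. So $|1-N/|z_i|^2-x_i|\le4\delta$. It follows that $\sum_{i\in I}x_i$ is within $8\delta R$ of the sum of the $R-1$ largest $x_i$.

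Let $j(i)$ be the first index in block $i$. The sequence $1-p_j$ is nonincreasing, so \eqref{eq:p} gives $\sum_i(1-p_{j(i)})\le1+k/B\le R+2$ for large $n$. Since all $x_i$ and $p_j$ lie in $[0,1]$, the sum $\sum_i(1-p_{j(i)})x_i$ exceeds the sum of the $R-1$ largest $x_i$ by at most $3$. Thus, for large $n$,
\[
\sum_{i\notin I}x_i\le\sum_ip_{j(i)}x_i+4 .
\]
Now take $\ell=\ell_{j(i)}$ in \eqref{eq:oracle}. By \eqref{eq:p}, $p_j(1-\ell_j)^2\le\mu^2a_j^2$. The sequence $p_j\ell_j^2$ is unimodal with values in $[0,1]$, so its total variation is at most $2$. Therefore
\begin{align*}
N\sum_ip_{j(i)}x_i&\le\mu^2\sum_ia_{j(i)}^2|\vartheta_i|^2+\nu_1B\sum_ip_{j(i)}\ell_{j(i)}^2\\
&\le\mu^2M^2+\nu_1\sum_jp_j\ell_j^2+2N=\WW_n+2N .
\end{align*}
With \eqref{eq:dist} this gives $\dist(f_0,V^\circ)^2\le\WW_n+o(\eps_n^2)$. The output satisfies
\[
\|\hat h_1+\dots+\hat h_R-f_0\|_2^2\le2RN+M^2/a_{RB}^2\lesssim\eps_n^2.
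\]

\emph{Step 4: the ReLU network.} ReLU networks are dense in $C([0,1]^d)$ \cite{LLPS}, so there are networks $\tilde e_j$ with $\|\tilde e_j-e_j\|_\infty\le n^{-2}$ and $\tilde e_1=1$. Let $\iota$ be the linear map $e_j\mapsto\tilde e_j$, $j\le J$. For large $n$, $\|\iota f-f\|_\infty\le\|f\|_2/n$. So $V=\iota V^\circ$ has dimension $k$, and the two distances above change by $O(1/n)=o(\eps_n)$.

Every $f\in V$ satisfies $\|f\|_\infty^2\le C'J\|f\|_2^2$. An orthonormal basis of $V$ therefore has $\Sigma=I$ and $|\hat\phi|^2\le C'J=o(m/\log m)$, which is Assumption \ref{ass:net}. Since $1\in V$, adding constants to the other functions of a basis containing $1$ makes them positive without changing their span. So $V$ is the span of a layer of $k$ ReLU units.
\end{proof}

For the size of the network, note that a trigonometric basis function with index $j\le J$ is a combination of at most $2^d$ functions $\cos(\omega^Tx+\varphi)$ with $|\omega|\lesssim n$. By \cite[Section III]{EPGB}, each of these is approximated to accuracy $n^{-3}$ by a ReLU network of bounded width and depth $O(\log^2n)$. In total there are $O(J\log^2n)=O(k\log^3n)$ nonzero weights.

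\section{Concentration of the posterior distribution}\label{app:general}

In this section the basis $\phi=(\phi_1,\dots,\phi_k)^T$ is non-random, with Gram matrix $\Sigma$ and span $V$. The sample has size $m\ge k$, and $\|f_0\|_2\le M$.

\subsection{Least squares and ridge regression}

The first lemma is a standard decomposition, compare \cite{HKZ}.

\begin{lem}\label{lem:ridge}
Let $\rho\ge0$ be such that $\Sigma+\rho I$ is invertible, and put $\psi=(\Sigma+\rho I)^{-1/2}\phi$. Suppose that $\sup_x|\psi(x)|^2\le K$, where $1\le K=o(m/\log m)$. Define
\[
T=\int\psi\psi^T,\qquad\hat T=\frac1m\sum_i\psi(X_i)\psi(X_i)^T,\qquad G=I+\hat T-T,
\]
\[
u=\int\psi f_0,\qquad h=f_0-u^T\psi,\qquad\hat u=G^{-1}\frac1m\sum_i\psi(X_i)Y_i .
\]
Then $\|G-I\|=O_P(\sqrt{K\log m/m})$ and $\hat u-u=G^{-1}(\zeta+\Delta)$, where $\zeta\sim N(0,\nu\hat T)$ given the design and $\EE|\Delta|^2\le K\|h\|_2^2/m$.
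\end{lem}

By the normal equations, $u^T\psi$ minimises $\|f_w-f_0\|_2^2+\rho|w|^2$, and $\hat u^T\psi$ minimises $m^{-1}\sum_i(Y_i-f_w(X_i))^2+\rho|w|^2$.

\begin{proof}
The matrices $\psi(X_i)\psi(X_i)^T-T$ are centred, have norm at most $K$, and have second moment at most $KI$. The matrix Bernstein inequality \cite{Tro} gives
\[
\PP(\|\hat T-T\|>x)\le2k\exp\big(-mx^2/(3K)\big),\qquad0<x\le1.
\]
Put $\zeta=m^{-1}\sum_i\psi(X_i)Z_i$ and $\Delta=m^{-1}\sum_i\psi(X_i)h(X_i)-\int\psi h$. Since $\int\psi h=(I-T)u$, we have $m^{-1}\sum_i\psi(X_i)Y_i=Gu+\zeta+\Delta$. Finally, $\Delta$ is a centred average, so $\EE|\Delta|^2\le m^{-1}\int|\psi|^2h^2$.
\end{proof}

Under Assumption \ref{ass:net} we may take $\rho=0$ and $K=\eta_nm/(c_1\log m)$. Note that $k=\int|\psi|^2\le K$, so that $v_n\log m\to0$. Then $T=I$, $G=\hat T$, and $G^{-1/2}\zeta\sim N(0,\nu I_k)$. The least squares fit $\tilde f=f_{\tilde w}$ therefore satisfies
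\begin{equation}\label{eq:ls}
\tilde f-f^*=\xi+o_P(\sqrt{v_n}+b_n),\qquad\xi=(G^{-1/2}\zeta)^T\psi .
\end{equation}

\subsection{The posterior lies on a thin shell}

\begin{lem}\label{lem:shell}
Under Assumptions \ref{ass:net} and \ref{ass:g}, with $\EE^\Pi$ denoting posterior expectation,
\[
\EE^\Pi\big|\|f-\tilde f\|_2^2-v_n\big|=o_P(v_n),\qquad
\sup_{h\in V,\,\|h\|_2=1}\EE^\Pi|\langle f-\tilde f,h\rangle|=o_P(\sqrt{v_n}).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:ridge} and \eqref{eq:ls}, we may work on an event on which $\|G-I\|=o(1)$ and $\|\tilde f\|_2\le M+1$. There $|\tilde w|\le(M+1)/\sqrt{c_1}$.

Let $\pi(w)=\prod_jg(w_j)$, let $\hat\Sigma$ be the empirical Gram matrix, and let $Q=N(\tilde w,\nu\hat\Sigma^{-1})$, with density $q$. The posterior density is proportional to $\pi q$. Put $t(w)=\|f_w-\tilde f\|_2^2/v_n$. Choose $t_n$ with $t_n/\log m\to\infty$ and $t_nv_n\to0$, and let $U=\{w:t(w)\le t_n\}$.

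On $U$ we have $|w-\tilde w|^2\le t_nv_n/c_1\to0$. Since $\log g$ is uniformly continuous on compact sets,
\begin{equation}\label{eq:flat}
\sup_{w\in U}|\log\pi(w)-\log\pi(\tilde w)|=o(k),\qquad\pi(\tilde w)\ge e^{-Ck}.
\end{equation}
For large $n$ we have $\Sigma/2\le\hat\Sigma\le mI$, and so $q(w)\le\exp(Ck\log m-kt(w)/4)$. As $\pi$ integrates to one,
\begin{equation}\label{eq:tail}
\frac1{\pi(\tilde w)}\int_{U^c}(1+t)\,\pi q\le\exp\big(C'k\log m-kt_n/8\big)\to0 .
\end{equation}

Fix $\delta>0$. For a unit vector $h\in V$, let
\[
A_h=\{|t-1|>\delta\}\cup\{|\langle f_w-\tilde f,h\rangle|>\delta\sqrt{v_n}\}.
\]
Under $Q$, the orthonormal coordinates of $f_w-\tilde f$ have law $N(0,\nu G^{-1})$. The $\chi^2$ and Gaussian tail bounds give $Q(A_h)\le e^{-c_\delta k}$ for large $n$, uniformly in $h$. Also $Q(U)\to1$ and $\int(1+t)^2\,dQ=O(1)$. By the Cauchy--Schwarz inequality, \eqref{eq:flat} and \eqref{eq:tail},
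\[
\sup_h\EE^\Pi\big[(1+t)1_{A_h}\big]\le\frac{e^{o(k)}\,Ce^{-c_\delta k/2}+\exp(C'k\log m-kt_n/8)}{e^{-o(k)}Q(U)}\to0 .
\]
Both $|t-1|$ and $|\langle f_w-\tilde f,h\rangle|/\sqrt{v_n}$ are at most $1+t$ everywhere, and at most $\delta$ outside $A_h$. Their posterior expectations are thus at most $\delta+o(1)$, uniformly in $h$. Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

\end{document}
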